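\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate,tikz}

\title{The obstructions to effective order dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{widththm}{Width Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\set}[2]{\left\{\,{#1}\mid{#2}\,\right\}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\RCA}{\ensuremath{\mathsf{RCA}_0}}
\newcommand{\WKL}{\ensuremath{\mathsf{WKL}_0}}
\newcommand{\PP}{\ensuremath{\mathbf{P}}}
\newcommand{\QQ}{\ensuremath{\mathbf{Q}}}
\newcommand{\YY}{\ensuremath{\mathbf{Y}}}
\newcommand{\CC}{\ensuremath{\mathcal{C}}}
\newcommand{\FF}{\ensuremath{\mathcal{F}}}
\newcommand{\tpt}{\ensuremath{\mathbf{2}\oplus\mathbf{2}}}
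\newcommand{\kpk}{\ensuremath{\mathbf{k}\oplus\mathbf{k}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\Dim}{\mathsf{Dim}}
\newcommand{\SDim}{\mathsf{SeqDim}}

\begin{document}
\pagestyle{plain}
\begin{abstract}
A partial order of finite width has finite dimension, but this
theorem is not effective. We determine which forbidden suborders
make it effective. There is one sequence $\YY_1,\YY_2,\dots$ of
orders of width $3$ such that a hereditary class has on-line
dimension bounded by a function of the width if and only if it omits
some $\YY_n$. The same criterion separates provability in \RCA\ from
equivalence with \WKL. For orders that omit the $3$-crown $\YY_1$
and are given with a partition into $c$ chains, the optimal number
of linear extensions is exactly $c!$.
\end{abstract}
\maketitle

A \emph{realizer} of a partial order $\PP=(P,{\leq_P})$ is a family
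of linear orders on $P$ whose intersection is $\leq_P$. The least
size of a realizer is the \emph{dimension} of \PP\ (\cite{DM}). A
realizer of size $d$ amounts to a representation of \PP\ inside a
product of $d$ linear orders. The basic existence theorem for such
representations is due to Dilworth and Hiraguchi
(\cite{Dilworth,Hiraguchi}). Recall that the \emph{width} of \PP\ is
the largest size of an antichain.

\begin{widththm}
A partial order of width $w$ has dimension at most $w$.
\end{widththm}

Dilworth's decomposition into $w$ chains, on which the proof rests,
becomes effective if more chains are allowed: Kierstead
(\cite{Kierstead}) showed that $(5^w-1)/4$ are enough. The Width
Theorem cannot be repaired in this way. Kierstead, McNulty and
Trotter (\cite{KMT}) built a computable order of width $3$ with no
computable realizer of any finite size. Their example raises the
question of which configurations are responsible for this failure.

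The question has a finite form. Fix a number $d$ and a class \CC\ of
finite partial orders which is \emph{hereditary}, i.e.\ closed under
isomorphism and induced suborders. One player, Spoiler, presents a
partial order one point at a time, always remaining in \CC. The
other player, Algorithm, inserts each new point into each of $d$
linear orders, without rearranging the earlier points. She loses as
soon as these orders fail to be a realizer. The \emph{on-line
dimension} of \CC\ is the least $d$ for which she can avoid losing,
and is infinite if there is no such $d$.

Several classes are known to have on-line dimension bounded in terms
of the width. For interval orders, the orders not containing \tpt,
Hopkins obtained the bound $4w-4$ (see \cite{KMT,BKKM}). Felsner,
Krawczyk and Trotter (\cite{FKT}) obtained a bound for orders not
containing \kpk, the union of two incomparable chains of size $k$.
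In another direction, it is shown in \cite{KMT} that $c!$ linear
orders suffice for an order which is given with a partition into $c$
chains and contains no crown. (For $k\geq3$ the \emph{$k$-crown} is
the order whose comparability graph is a cycle of length $2k$.) The
lower bound given there is only exponential in $c$. To our knowledge
these are the most general positive results, and they leave
undecided even the class of orders without a $3$-crown.

\bigskip

Questions of this kind belong also to \emph{reverse mathematics},
for which we refer to \cite{Simpson}. The base theory \RCA\ has
$\Delta^0_1$ comprehension and $\Sigma^0_1$ induction, and
formalizes computable constructions. The theory \WKL\ adds
K\"onig's Lemma for binary trees, and formalizes compactness
arguments. Marcone (\cite{Marcone}) showed that the passage from a
forbidden suborder to a representation can fall on either side of
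this divide. \RCA\ proves that an order not containing \tpt\ can be
represented by intervals, whereas representability by closed
intervals is equivalent to \WKL. Recently Marcone and Volpi
(\cite{MV}) have studied dimension theory in the same framework.

Here we locate the divide for the Width Theorem, for all hereditary
classes at once.

\section{Summary of results and outline}
For $n\geq1$ let $\YY_n$ be the partial order consisting of two
chains $p_0<\dots<p_n$ and $q_0<\dots<q_n$ and two further points
$a$ and $b$, whose only other comparabilities are
\[
p_0,\dots,p_{n-1},q_0<b\qquad\text{and}\qquad a<p_n,q_1,\dots,q_n.
\]
See Figure \ref{fig}. The order $\YY_n$ has width $3$ and embeds in
$\YY_{n+1}$, and $\YY_1$ is the $3$-crown.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.7,
 pt/.style={circle,fill,inner sep=1.3pt}]
\node[pt,label=left:$p_0$] (p0) at (0,-1.4) {};
\node[pt,label=left:$p_1$] (p1) at (0,-.7) {};
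\node[pt,label=left:$p_2$] (p2) at (0,0) {};
\node[pt,label=left:$p_3$] (p3) at (0,1.4) {};
\node[pt,label=right:$q_0$] (q0) at (4,0) {};
\node[pt,label=right:$q_1$] (q1) at (4,1.4) {};
\node[pt,label=right:$q_2$] (q2) at (4,2.1) {};
\node[pt,label=right:$q_3$] (q3) at (4,2.8) {};
\node[pt,label=below:$a$] (a) at (2,0) {};
\node[pt,label=above:$b$] (b) at (2,1.4) {};
\draw (p0)--(p1)--(p2)--(p3) (q0)--(q1)--(q2)--(q3)
 (p2)--(b)--(q0) (p3)--(a)--(q1);
\end{tikzpicture}
\caption{\label{fig}The order $\YY_3$.}
\end{figure}

Our main result is that these orders are the only obstruction.

\begin{theorem}\label{main}
For a hereditary class \CC\ of finite partial orders the following
are equivalent:
\begin{enumerate}[(i)]
\item for every $w$, the members of \CC\ of width at most $w$ form a
class of finite on-line dimension;
\item the members of \CC\ of width at most $3$ form a class of
finite on-line dimension;
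\item $\YY_n\notin\CC$ for some $n$.
\end{enumerate}
\end{theorem}

The substance of the theorem is that (iii) implies (i). Since \kpk\
embeds in $\YY_k$ and $\YY_1$ is a crown, this implication contains
the existence of all the bounds mentioned above. Its proof is
elementary enough for \RCA.

\begin{theorem}\label{mainRCA}
There is a primitive recursive function $d(n,c)=2^{O(n^2c^6)}$ such
that \RCA\ proves the following for all $n,c\geq1$: a partial order
which does not contain $\YY_n$ and is partitioned into $c$ chains
has a realizer of size $d(n,c)$.
\end{theorem}

For the $3$-crown we find the exact value. In particular the upper
bound of \cite{KMT} is optimal, and it does not depend on the
absence of the longer crowns.

\begin{theorem}\label{factorial}
Suppose that Spoiler must assign each point, as he presents it, to
one of $c\geq2$ chains. Then both the orders without a $3$-crown and
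the orders without any crown have on-line dimension exactly $c!$.
\end{theorem}

To state the consequences for reverse mathematics, let \FF\ be a set
of finite partial orders, and call an order \emph{\FF-free} if it
contains no member of \FF. Let $\Dim(\FF,w,d)$ say that every
\FF-free order of width at most $w$ has a realizer of size $d$. Let
$\SDim(\FF,w,d)$ say that every sequence of such orders has a
sequence of realizers of size $d$. An order is \emph{indecomposable}
if it cannot be split into two nonempty parts, one entirely below
the other.

\begin{theorem}\label{dichotomy}
Let \FF\ be a finite set of finite partial orders.
\begin{enumerate}[(i)]
\item If some member of \FF\ embeds in some $\YY_n$, then \RCA\
proves $\forall w\,\exists d\,\SDim(\FF,w,d)$, and hence also
$\forall w\,\exists d\,\Dim(\FF,w,d)$.
\item Otherwise, for all fixed $d\geq w\geq3$, $\SDim(\FF,w,d)$ is
equivalent to \WKL\ over \RCA.
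\item If in case (ii) the members of \FF\ are indecomposable, the
same is true of $\Dim(\FF,w,d)$. Moreover, over \RCA\ with
$\Sigma^0_2$ induction, \WKL\ is then equivalent to the statement
that every \FF-free order of finite width has finite dimension.
\end{enumerate}
\end{theorem}

The criterion is decidable, because an order with $k$ points embeds
in some $\YY_n$ exactly when it embeds in $\YY_k$. We do not
determine the strength of the non-sequential statement in case (ii)
when \FF\ has decomposable members. In the language of computability
theory the dichotomy reads as follows.

\begin{cor}\label{computable}
Let \FF\ be any set of indecomposable finite partial orders. If some
member of \FF\ embeds in some $\YY_n$, then every computable
\FF-free order of finite width has a computable finite realizer.
Otherwise there is a computable \FF-free order of width at most $3$
all of whose finite realizers have PA degree.
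\end{cor}

Section \ref{sect:def} collects the preliminaries. Section
\ref{sect:finite} assigns one of boundedly many types to each
incomparable pair of a finite order not containing $\YY_n$. Section
\ref{sect:RCA} builds one linear extension for each type and proves
Theorem \ref{mainRCA}. Section \ref{sect:WKL} gives Spoiler's side
and completes the proofs of Theorems \ref{main} and \ref{dichotomy}
and of Corollary \ref{computable}. Section \ref{sect:crown} proves
Theorem \ref{factorial}, and extends the dichotomy to
representations by interval orders.

The label (\RCA) or (\WKL) at the head of a definition or result
names the theory in which we are working.

\section{Definitions and first observations}\label{sect:def}
Partial orders have domain contained in $\N$. We write $<$ and
$\leq$ for the order under discussion, $\perp$ for incomparability,
and $<_\N$ for the order of the points as numbers. An order
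\emph{contains} another if it has an induced suborder isomorphic to
it. We put $P_s=\set{x\in P}{x<_\N s}$. A construction is
\emph{on-line} if its output on $P_s$ depends only on the
restriction of its input to $P_s$.

The \emph{linear sum} of a sequence of orders is obtained by placing
each of them entirely above the earlier ones. Any antichain, and
more generally any indecomposable suborder, lies within one summand.
The orders $\YY_n$ and the crowns are indecomposable. A realizer of
an order restricts to a realizer of each suborder.

We use the following theorem of Kierstead (\cite{Kierstead}). Its
provability in \RCA\ is recorded in \cite[\S3]{FMSS}.

\begin{theorem}\label{kierstead}
(\RCA) For every $w$, every partial order of width at most $w$ has a
partition into $(5^w-1)/4$ chains. The partition is constructed
on-line.
\end{theorem}

When a partition into chains $C_0,\dots,C_{c-1}$ is given, $\ch(x)$
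is the index of the chain containing $x$.

All our linear extensions come from a variant of the usual effective
proof of Szpilrajn's theorem. In this variant the order to be
extended may lose comparabilities as new points appear.

\begin{definition}
(\RCA) A \emph{shrinking order} on $P$ is a sequence
$(\prec_s)_{s\in\N}$ such that $\prec_s$ is an irreflexive
transitive relation on $P_s$, and $y\prec_{s+1}z$ implies
$y\prec_sz$ for all $y,z\in P_s$.
\end{definition}

\begin{lemma}\label{shrinking}
(\RCA) From a shrinking order one can construct on-line a linear
order $<_L$ on $P$ such that $y\prec_sz$ implies $y<_Lz$, for every
$s$.
\end{lemma}
\begin{proof}
Suppose $<_L$ is defined on $P_s$ and contains $\prec_s$. Then it
contains the restriction of $\prec_{s+1}$ to $P_s$. If $s\in P$,
insert $s$ immediately above the $<_L$-greatest $y$ with
$y\prec_{s+1}s$, or at the bottom if there is no such $y$. In the
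first case $s\prec_{s+1}z$ implies $y\prec_{s+1}z$, hence $y<_Lz$,
and hence $s<_Lz$. So in both cases the new order contains
$\prec_{s+1}$.
\end{proof}

\begin{lemma}\label{forward}
(\WKL) If $d\geq w\geq1$, every sequence of partial orders of width
at most $w$ has a sequence of realizers of size $d$.
\end{lemma}
\begin{proof}
It suffices to find a realizer of the linear sum \PP. The usual
proof of the Width Theorem for finite orders goes through in \RCA,
so each $P_s$ has a realizer of size $d$. Under restriction these
realizers form an infinite bounded tree. The tree has a path by
\cite[Lemma IV.1.4]{Simpson}, and the union of the path is a
realizer of \PP.
\end{proof}

\section{Finite orders not containing $\YY_n$}\label{sect:finite}
In this section and the next we fix $n,c\geq1$ and a partial order
\PP\ which does not contain $\YY_n$, together with a partition into
chains $C_0,\dots,C_{c-1}$. We put $M=c^2n$.

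Given incomparable $a,b\in P_s$, consider the sets
\begin{equation}\label{DU}
D=\set{x\in P_s}{x\leq b},\qquad U=\set{x\in P_s}{a\leq x}.
\end{equation}
A linear extension puts $b$ below $a$ exactly when it puts all of
$D$ below all of $U$. If $y\in D$ and $z\in U$ then $z\nleq y$, so
either $y<z$ or $y\perp z$. The absence of $\YY_n$ is used only
through the next lemma.

\begin{lemma}\label{pattern}
(\RCA) With $D$ and $U$ as in \eqref{DU}, there are no chains
$p_0<\dots<p_n$ and $q_0<\dots<q_n$ such that
\[
p_0,\dots,p_{n-1},q_0\in D,\qquad p_n,q_1,\dots,q_n\in U,\qquad
p_0\perp q_n,\qquad q_0\perp p_n.
\]
\end{lemma}
\begin{proof}
Suppose such chains exist. A relation $p_i\leq q_j$ would give
$p_0\leq q_n$, and $q_j\leq p_i$ would give $q_0\leq p_n$. So every
$p_i$ is incomparable with every $q_j$. Since $p_0,q_0\leq b$, it
follows that no point of either chain is $\geq b$. Since
$a\leq p_n,q_n$, no point of either chain is $\leq a$. The points of
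the chains below $b$ are those in $D$, and the points above $a$ are
those in $U$. Thus the two chains, together with $a$ and $b$, form a
copy of $\YY_n$.
\end{proof}

We next refine the partition into chains. A \emph{color} is a pair
$(i,j)$ with $i<c$ and $j\leq2M$.

\begin{lemma}\label{colors}
(\RCA) One can assign on-line to each $x\in P$ a color $\col(x)$
with first coordinate $\ch(x)$, so that the following holds. If
$x<y$ are points of $P_s\cap C_i$ of the same color, then at least
$M$ points of $P_s\cap C_i$ lie strictly between them.
\end{lemma}
\begin{proof}
When $x$ appears, consider the points already present in its chain.
Give $x$ the least color that is used neither on the $M$ nearest of
these below $x$ nor on the $M$ nearest above $x$. If two points get
the same color, the required $M$ points are present when the later
one appears.
\end{proof}

We fix this coloring. The next definition does not refer to \PP.

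\begin{definition}\label{def:type}
(\RCA) A \emph{type} $\tau$ consists of a set of \emph{roles} and a
relation $\to$ between them, as follows.

For each $i<c$ there are two \emph{ordinary} roles, a negative role
$i^-$ and a positive role $i^+$, with $\ch(i^-)=\ch(i^+)=i$. There
are also \emph{special} roles $1,\dots,h$, where $0\leq h\leq2cM$.
Each special role $r$ is declared negative or positive and has a
color $\col(r)$, whose first coordinate is $\ch(r)$.

The relation $r\to\rho$ holds only for $r$ negative and $\rho$
positive, and it satisfies:
\begin{enumerate}[\quad(t1)]
\item if $r\to\rho$ then $\ch(r)\neq\ch(\rho)$;
\item if $k^-\to i^+$, $r\to\rho$ and $\ch(\rho)=k$, then
$r\to i^+$;
\item if $k^-\to i^+$, $r\to\rho$ and $\ch(r)=i$, then
$k^-\to\rho$.
\end{enumerate}
\end{definition}

Let $d(n,c)$ be the number of types. Then
\[
d(n,c)\leq(2cM+1)\,\bigl(2c(2M+1)\bigr)^{2cM}\,2^{(2cM+2c)^2}
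=2^{O(n^2c^6)}.
\]

\begin{definition}\label{def:frame}
(\RCA) A \emph{$\tau$-frame} on $P_s$ is a tuple
$\Theta=(D,U,w_1,\dots,w_t)$ with $0\leq t\leq h$, where $D$ is a
downward closed subset of $P_s$, $U$ is an upward closed subset of
$P_s$, and $w_1<_\N\dots<_\N w_t$ are points of $P_s$ with
$\col(w_r)=\col(r)$. For every negative special role $r\leq t$ we
require:
\begin{enumerate}[\quad(f1)]
\item $w_r\in D$, and fewer than $M$ points of $D\cap C_{\ch(r)}$
are strictly above $w_r$;
\item if $r\to\rho$, $z\in P_s\cap C_{\ch(\rho)}$ and $w_r<z$, then
$z\in U$.
\end{enumerate}
For every positive special role $\rho\leq t$ we require:
\begin{enumerate}[\quad(f1)]\setcounter{enumi}2
\item $w_\rho\in U$, and fewer than $M$ points of
$U\cap C_{\ch(\rho)}$ are strictly below $w_\rho$;
\item if $r\to\rho$, $y\in P_s\cap C_{\ch(r)}$ and $y<w_\rho$, then
$y\in D$.
\end{enumerate}
We call $t$ the \emph{level} of $\Theta$, and $w_r$ its $r$-th
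\emph{marker}.
\end{definition}

A frame should be thought of as the part visible at stage $s$ of a
pair \eqref{DU} whose points $a$ and $b$ may appear only later. The
level counts the special roles that have been filled so far. In (f2)
the role $\rho$ ranges over all positive roles, filled or not, and
likewise $r$ in (f4) ranges over all negative roles.

\begin{definition}\label{def:system}
(\RCA) Let $\Sigma=(\Theta_0,\dots,\Theta_\ell)$ be a sequence of
$\tau$-frames on $P_s$. Write $D_\alpha$ and $U_\alpha$ for the two
sets of $\Theta_\alpha$, and $\Sigma[\alpha,\beta]$ for the segment
$(\Theta_\alpha,\dots,\Theta_\beta)$.

A point $x$ \emph{plays} the role $r$ in $\Sigma$ if either $r$ is
ordinary and $\ch(r)=\ch(x)$, or $r$ is special and $x$ is the
$r$-th marker of some frame in $\Sigma$.

A pair $(y,z)$ is \emph{justified} in $\Sigma$ if either $y<z$, or
else $y\perp z$ and there are roles $r\to\rho$ played in $\Sigma$ by
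$y$ and $z$ respectively.

$\Sigma$ is a \emph{$\tau$-system} if, for all
$\alpha\leq\beta\leq\ell$, every pair in $D_\alpha\times U_\beta$ is
justified in $\Sigma[\alpha,\beta]$.
\end{definition}

\begin{remark}\label{easy}
A point playing $r$ lies in $C_{\ch(r)}$. A pair justified in a
segment is justified in every larger segment. Every segment of a
system is a system. In a system $D_\alpha\cap U_\beta=\emptyset$
whenever $\alpha\leq\beta$, because $(x,x)$ is never justified.
\end{remark}

\begin{lemma}\label{cover}
(\RCA) Let $a,b\in P_s$ be incomparable, and let $D$ and $U$ be as
in \eqref{DU}. There are a type $\tau$ and a $\tau$-frame
$(D,U,w_1,\dots,w_h)$ on $P_s$ which by itself is a $\tau$-system.
\end{lemma}
\begin{proof}
List $D\cap C_i$ from the top as $v_i^1>v_i^2>\cdots$, and
$U\cap C_i$ from the bottom as $u_i^1<u_i^2<\cdots$. If
$v_k^e\perp u_i^f$, then $v_k^{e'}\perp u_i^{f'}$ for all $e'\leq e$
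and $f'\leq f$. Let $\delta(k,i)$ be the largest $e$ such that
$v_k^e$ and $u_i^e$ exist and are incomparable, or $0$ if there is
none.

Since $\delta(i,i)=0$, the function $\delta$ takes fewer than $c^2$
nonzero values. It therefore misses one of the $c^2$ disjoint
intervals $(jn,jn+n]$ with $0\leq j<c^2$. So there is $m<M$ such
that
\begin{equation}\label{gap}
\delta(k,i)>m\implies\delta(k,i)>m+n\qquad\text{for all }k,i<c.
\end{equation}

Let $w_1<_\N\dots<_\N w_h$ list all the points $v_i^e$ and $u_i^e$
with $e\leq m$. Give $w_r$ the special role $r$, with color
$\col(w_r)$, negative if $w_r\in D$ and positive if $w_r\in U$. Give
every other point of $D\cap C_i$ the role $i^-$, and every other
point of $U\cap C_i$ the role $i^+$. Put $r\to\rho$ if some point of
$D$ that was given role $r$ is incomparable with some point of $U$
that was given role $\rho$.

Condition (t1) is clear. For (t2) and (t3) suppose $k^-\to i^+$.
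Then $\delta(k,i)>m$, so by \eqref{gap} the points $v_k^e$ and
$u_i^f$ exist and are incomparable for all $e,f\leq m+n$. Let
$v\in D$ and $u\in U$ witness $r\to\rho$, so that $v\perp u$.

Suppose $\ch(\rho)=k$. Then $v_k^1<u$. If $v<u_i^{m+1}$, the chains
\[
v_k^n<\dots<v_k^1<u\qquad\text{and}\qquad
v<u_i^{m+1}<\dots<u_i^{m+n}
\]
contradict Lemma \ref{pattern}. Hence $v\perp u_i^{m+1}$ and
$r\to i^+$, which is (t2).

Suppose $\ch(r)=i$. Then $v<u_i^1$. If $v_k^{m+1}<u$, the chains
\[
v_k^{m+n}<\dots<v_k^{m+1}<u\qquad\text{and}\qquad
v<u_i^1<\dots<u_i^n
\]
contradict Lemma \ref{pattern}. Hence $v_k^{m+1}\perp u$ and
$k^-\to\rho$, which is (t3).

We have thus defined a type $\tau$. Conditions (f1) and (f3) hold
because $m<M$. For (f2), let $r$ be special with $r\to\rho$. Then
$w_r\perp u$ for some $u\in U\cap C_{\ch(\rho)}$. A point $z>w_r$ of
the same chain as $u$ cannot be $\leq u$, so $z>u$ and $z\in U$.
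Condition (f4) is dual. Finally, every pair in $D\times U$ is
justified by the definition of $\to$.
\end{proof}

\section{The construction in \RCA}\label{sect:RCA}
Fix a type $\tau$, which we drop from the terminology. We show that
all systems of this type can be respected by a single linear
extension. The first step explains the purpose of the levels.

\begin{lemma}\label{absorb}
(\RCA) Let $\Sigma=(\Theta_0,\dots,\Theta_\ell)$ be a system on
$P_s$. Let $\Theta=(D,U,w_1,\dots,w_t)$ be a frame on $P_s$ whose
level is at least that of every frame in $\Sigma$. Suppose that
$j^-\not\to i^+$, and that $y\in D_0\cap C_j$ and
$z\in U_\ell\cap C_i$ are incomparable. Then $y\in D$ or $z\in U$.
\end{lemma}
\begin{proof}
Suppose not. Among all incomparable pairs
\[
(y,z)\in\bigl((D_0\cap C_j)\setminus D\bigr)\times
\bigl((U_\ell\cap C_i)\setminus U\bigr)
\]
choose one with $y$ as low as possible in $C_j$ and, subject to
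this, with $z$ as high as possible in $C_i$. The pair is justified,
so $y$ and $z$ play roles $r\to\rho$ in $\Sigma$. Since
$j^-\not\to i^+$, at least one of these roles is special.

Suppose $r$ is special. Then $y$ is the $r$-th marker of a frame in
$\Sigma$. Hence $r\leq t$, and $w_r$ has the same color as $y$. As
$w_r\in D$ and $y\notin D$, we have $w_r<y$. By Lemma \ref{colors}
and (f1) there is $y'\in(P_s\cap C_j)\setminus D$ with $w_r<y'<y$.
This point belongs to $D_0$, so $(y',z)$ is justified. The choice of
$y$ excludes $y'\perp z$. Thus $w_r<y'<z$, and (f2) gives $z\in U$,
a contradiction.

Suppose $\rho$ is special. In the same way $\rho\leq t$ and
$z<w_\rho$, and Lemma \ref{colors} and (f3) give
$z'\in(P_s\cap C_i)\setminus U$ with $z<z'<w_\rho$. Then
$z'\in U_\ell$, and the choice of $z$ forces $y<z'<w_\rho$. Now (f4)
gives $y\in D$, again a contradiction.
\end{proof}

\begin{lemma}\label{concat}
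(\RCA) Let $(\Theta_0,\dots,\Theta_\beta)$ and
$(\Theta_{\beta+1},\dots,\Theta_\ell)$ be systems on $P_s$ with
$U_\beta\cap D_{\beta+1}\neq\emptyset$. Then
$\Sigma=(\Theta_0,\dots,\Theta_\ell)$ is a system.
\end{lemma}
\begin{proof}
Fix $x\in U_\beta\cap D_{\beta+1}$. Let $\alpha\leq\beta<\gamma$,
$y\in D_\alpha$ and $z\in U_\gamma$. We must justify $(y,z)$ in
$\Sigma[\alpha,\gamma]$. We know that $(y,x)$ is justified in
$\Sigma[\alpha,\beta]$ and that $(x,z)$ is justified in
$\Sigma[\beta+1,\gamma]$.

If $y<x$ then $y\in D_{\beta+1}$, and $(y,z)$ is justified in
$\Sigma[\beta+1,\gamma]$. If $x<z$ then $z\in U_\beta$, and $(y,z)$
is justified in $\Sigma[\alpha,\beta]$. So assume $y\perp x$ and
$x\perp z$. Put $j=\ch(y)$, $k=\ch(x)$ and $i=\ch(z)$. Let
$\Theta_\mu$, with $\alpha\leq\mu\leq\gamma$, have the largest level
in $\Sigma[\alpha,\gamma]$.

\emph{Case 1: $\mu\leq\beta$ and $k^-\not\to i^+$.} Apply Lemma
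\ref{absorb} to the system $\Sigma[\beta+1,\gamma]$, the frame
$\Theta_\mu$ and the pair $(x,z)$. It gives $x\in D_\mu$ or
$z\in U_\mu$. The former is impossible, since
$D_\mu\cap U_\beta=\emptyset$. So $z\in U_\mu$, and $(y,z)$ is
justified in $\Sigma[\alpha,\mu]$.

\emph{Case 2: $\mu\leq\beta$ and $k^-\to i^+$.} Let $y$ and $x$ play
roles $r\to\rho$ in $\Sigma[\alpha,\beta]$. By (t2) we have
$r\to i^+$, and $z$ plays $i^+$. So $(y,z)$ is justified unless
$z\leq y$. If $z\leq y$ then $z\in D_\alpha$, and the incomparable
pair $(z,x)$ is justified in $\Sigma[\alpha,\beta]$. This gives
roles $r'\to\rho'$ with $\ch(r')=i$ and $\ch(\rho')=k$. By (t2) we
get $r'\to i^+$, contrary to (t1).

\emph{Case 3: $\mu>\beta$ and $j^-\not\to k^+$.} Lemma \ref{absorb},
applied to $\Sigma[\alpha,\beta]$, $\Theta_\mu$ and $(y,x)$, gives
$y\in D_\mu$ or $x\in U_\mu$. Since
$D_{\beta+1}\cap U_\mu=\emptyset$ we have $y\in D_\mu$, and $(y,z)$
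is justified in $\Sigma[\mu,\gamma]$.

\emph{Case 4: $\mu>\beta$ and $j^-\to k^+$.} Let $x$ and $z$ play
roles $r\to\rho$ in $\Sigma[\beta+1,\gamma]$. By (t3) we have
$j^-\to\rho$, so $(y,z)$ is justified unless $z\leq y$. If $z\leq y$
then $y\in U_\gamma$, and the incomparable pair $(x,y)$ gives roles
$r'\to\rho'$ with $\ch(r')=k$ and $\ch(\rho')=j$. By (t3) we get
$j^-\to\rho'$, contrary to (t1).
\end{proof}

\begin{lemma}\label{typeorder}
(\RCA) For $y,z\in P_s$ put $y\prec^\tau_sz$ if either $y<z$, or
there is a $\tau$-system $(\Theta_0,\dots,\Theta_\ell)$ on $P_s$
with $y\in D_0$ and $z\in U_\ell$. These relations exist uniformly
in $\tau$ and $s$, and $(\prec^\tau_s)_{s\in\N}$ is a shrinking
order.
\end{lemma}
\begin{proof}
For existence it is enough to bound the length of the systems.

\begin{claim}
Let $N$ be the number of frames on $P_s$. A shortest system with
given first and last frames has length at most $2^{N2^N}$.
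\end{claim}
\begin{proof}
To a position $\beta$ associate the set
\[
S_\beta=\set{(\Theta_\alpha,\{\Theta_\alpha,\dots,\Theta_\beta\})}
{\alpha\leq\beta}.
\]
There are at most $2^{N2^N}$ such sets. Suppose $S_\beta=S_\gamma$
with $\beta<\gamma$. Then $\Theta_\beta=\Theta_\gamma$, because
$(\Theta_\beta,\{\Theta_\beta\})\in S_\gamma$. Delete the positions
$\beta+1,\dots,\gamma$. Every segment of the resulting sequence has
the same first frame, the same last frame and the same set of frames
as some segment of the original. So the result is a shorter system
with the same ends.
\end{proof}

The relation $\prec^\tau_s$ is irreflexive by Remark \ref{easy}. For
transitivity let $y\prec^\tau_sx\prec^\tau_sz$. If both steps come
from systems, then $y\prec^\tau_sz$ by Lemma \ref{concat}. If just
one does, use that $D_0$ is downward closed or that $U_\ell$ is
upward closed. If neither does, then $y<z$.

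Now take a system on $P_{s+1}$. In each frame intersect the two sets
with $P_s$, and delete $s$ if it is a marker. Markers increase with
respect to $<_\N$, so only the last marker of a frame can be
deleted. Conditions (f1--4) survive this restriction, and we obtain
a sequence of frames on $P_s$. In every segment, each point of $P_s$
plays the same roles as before. Hence the sequence is a system on
$P_s$. It follows that $y\prec^\tau_{s+1}z$ implies
$y\prec^\tau_sz$ for $y,z\in P_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainRCA}]
For each type $\tau$ let $<_\tau$ be the linear order obtained from
$(\prec^\tau_s)_{s\in\N}$ by Lemma \ref{shrinking}. All these orders
are built by one primitive recursion, and each extends $<$. Let
$a,b\in P_s$ be incomparable. By Lemma \ref{cover} we have
$b\prec^\tau_sa$ for some $\tau$, and then $b<_\tau a$. Thus the
$d(n,c)$ orders $<_\tau$ form a realizer of \PP.
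\end{proof}

\begin{remark}\label{online}
The construction is on-line. The set of types depends only on $n$
and $c$. The colors, frames and systems on $P_s$ depend only on the
restrictions to $P_s$ of the order and of the partition into chains.
\end{remark}

\section{Reversals to \WKL}\label{sect:WKL}
Spoiler's strategy for the orders $\YY_n$ is a variant of the
construction of width $3$ in \cite{KMT}.

\begin{lemma}\label{spoiler}
(\RCA) For every $d$, Spoiler can defeat $d$ linear orders while
presenting only orders that embed in $\YY_{d+1}$.
\end{lemma}
\begin{proof}
Spoiler builds two mutually incomparable chains $x_0<x_1<\cdots$ and
$y_0>y_1>\cdots$, presenting $x_k$ and $y_k$ in round $k$. For
$k\geq1$, say that a linear extension $<_L$ \emph{serves} $k$ if
\[
x_{k-1}<_Ly_{k-1}\qquad\text{and}\qquad y_k<_Lx_k.
\]
If $<_L$ serves $k$ and $l>k$, then
$y_{l-1}\leq y_k<_Lx_k\leq x_{l-1}$, so $<_L$ does not serve $l$.
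Hence there is a first round $k$, with $1\leq k\leq d+1$, that none
of Algorithm's orders serves.

After this round Spoiler adds a point $b$ above
$x_0,\dots,x_{k-1},y_k$ and a point $a$ below
$x_k,y_0,\dots,y_{k-1}$, with no other comparabilities. The result
is isomorphic to $\YY_k$. A linear extension with $b<_La$ would
serve $k$, so Algorithm's orders are not a realizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (i) implies (ii), and (ii) implies (iii) by Lemma
\ref{spoiler}. Suppose $\YY_n\notin\CC$, so that no member of \CC\
contains $\YY_n$. For width at most $w$, Algorithm partitions the
points into $c=(5^w-1)/4$ chains by Theorem \ref{kierstead}. By
Theorem \ref{mainRCA} and Remark \ref{online} she can then maintain
a realizer of size $d(n,c)$.
\end{proof}

A winning strategy for Spoiler yields a reversal by a method which
Schmerl (\cite{Schmerl}) introduced for graph colorings. We give the
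details for realizers.

\begin{definition}
(\RCA) A \emph{$d$-trap} consists of a number $\ell$ and the
following data. For each binary string $\nu$ of length at most
$\ell$ there is a finite order $\QQ_\nu$, which is a suborder of
$\QQ_{\nu'}$ whenever $\nu'$ extends $\nu$. For each $\nu$ of length
less than $\ell$ there is a \emph{question} ``is $x$ below $y$ in
the $i$-th order?'', with $x,y\in Q_\nu$ and $i<d$.

We require that for no $\nu$ of length $\ell$ does $\QQ_\nu$ have a
realizer of size $d$ which, for every $j<\ell$, gives the answer
$\nu(j)$ to the question at $\nu{\restriction}j$.
\end{definition}

A strategy that defeats $d$ orders in a bounded number of moves
gives a $d$-trap whose orders are positions of the strategy. After
each point Spoiler asks all questions about the current order, and
so learns Algorithm's move. He stops adding points once the answers
fail to describe a realizer extending the previous one. Questions
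are repeated to make all branches equally long.

\begin{lemma}\label{reversal}
Fix a $d$-trap. \RCA\ proves the following. For all one-to-one
$f,g:\N\to\N$ with disjoint ranges there is a sequence of partial
orders, each isomorphic to some $\QQ_\nu$, such that if they have a
sequence of realizers of size $d$, then some set contains the range
of $f$ and is disjoint from the range of $g$.
\end{lemma}
\begin{proof}
Let $\psi$ be the partial function with value $0$ on the range of
$f$ and value $1$ on the range of $g$. For
$\bar k=(k_0,\dots,k_{\ell-1})$ let $\nu_t(\bar k)$ be the longest
string $(\psi(k_0),\dots,\psi(k_{j-1}))$ all of whose entries are
determined by the first $t$ values of $f$ and $g$. Let
\[
\QQ^{\bar k}=\bigcup_t\QQ_{\nu_t(\bar k)}.
\]
We code each point together with the first $t$ at which it appears.
Then the sequence of all $\QQ^{\bar k}$ exists by $\Delta^0_1$
comprehension.

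Suppose we have a sequence of realizers $R^{\bar k}$ of size $d$,
and that there is no separating set. Then every function
$H:\N\to\{0,1\}$ agrees with $\psi$ at some argument, since
otherwise $H^{-1}(1)$ would be a separating set.

If $\psi(k_0),\dots,\psi(k_{j-1})$ are defined, let $A_j(\bar k)$ be
the answer of $R^{\bar k}$ to the question at
$(\psi(k_0),\dots,\psi(k_{j-1}))$. Call $\bar k$ \emph{$j$-correct}
if for all $i<j$ the value $\psi(k_i)$ is defined and equals
$A_i(\bar k)$. This is a $\Sigma^0_1$ condition.

\begin{claim}
For each $j\leq\ell$ and all $k_j,\dots,k_{\ell-1}$ there are
$k_0,\dots,k_{j-1}$ such that $\bar k$ is $j$-correct.
\end{claim}
\begin{proof}
Since $\ell$ is fixed we may use induction outside the theory. The
case $j=0$ is trivial. Assume the claim for $j<\ell$ and fix
$k_{j+1},\dots,k_{\ell-1}$. Given $k$, search for a $j$-correct
tuple ending in $k,k_{j+1},\dots,k_{\ell-1}$, and let $H(k)$ be the
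value of $A_j$ on the first one found. Then $H$ is total, so
$H(k)=\psi(k)$ for some $k$. The tuple found for this $k$ is
$(j+1)$-correct.
\end{proof}

For an $\ell$-correct $\bar k$, the realizer $R^{\bar k}$ and the
string $(\psi(k_0),\dots,\psi(k_{\ell-1}))$ contradict the
definition of a trap.
\end{proof}

\begin{remark}\label{uniform}
The sequence of orders is computable uniformly from $f$, $g$ and the
trap. Each function $H$ in the proof is computable from $f$, $g$ and
the realizers, so these data compute a separating set. Moreover the
Claim is a $\Pi^0_2$ statement about $j$. Hence \RCA\ with
$\Sigma^0_2$ induction proves the lemma for all $d$ and all
$d$-traps at once.
\end{remark}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
(i) If a member of \FF\ embeds in $\YY_n$, then no \FF-free order
contains $\YY_n$. The linear sum of a sequence of \FF-free orders of
width at most $w$ therefore has width at most $w$ and does not
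contain $\YY_n$. Apply Theorems \ref{kierstead} and \ref{mainRCA} to
the sum, and restrict the realizer to the summands.

(ii) \WKL\ proves the statement by Lemma \ref{forward}. For the
converse apply Lemma \ref{reversal} to the $d$-trap given by Lemma
\ref{spoiler}. Its orders embed in $\YY_{d+1}$, so they are \FF-free
and have width at most $3$. Thus $\SDim(\FF,w,d)$ implies that
disjoint ranges can be separated. By \cite[Lemma IV.4.4]{Simpson}
this implies \WKL.

(iii) Both statements follow from Lemma \ref{forward}. As the
members of \FF\ are indecomposable, the linear sum of the sequence
used in (ii) is \FF-free. So $\Dim(\FF,w,d)$ suffices for the
reversal. For the last statement take the linear sum of the
sequences for all $d$ together. It is \FF-free and has width at most
$3$. If it has a realizer of size $d$, restrict this realizer to the
orders built from the $d$-trap and use Remark \ref{uniform}.
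\end{proof}

\begin{proof}[Proof of Corollary \ref{computable}]
The first assertion follows from Theorems \ref{kierstead} and
\ref{mainRCA}, since the computable sets form a model of \RCA. For
the second, let $f$ and $g$ computably enumerate
$\set{e}{\varphi_e(e)=0}$ and $\set{e}{\varphi_e(e)=1}$ without
repetitions, and take the linear sum at the end of the previous
proof. By Remark \ref{uniform} every finite realizer computes a set
separating these two sets, and so has PA degree.
\end{proof}

\section{Orders not containing the $3$-crown}\label{sect:crown}
For $n=1$ we can do without markers. As in \cite{KMT}, we use one
linear extension for each permutation of the chains.

\begin{theorem}\label{upper}
(\RCA) A partial order which does not contain the $3$-crown and is
partitioned into $c$ chains has a realizer of size $c!$. The
realizer is constructed on-line.
\end{theorem}
\begin{proof}
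For a permutation $\pi$ of $\{0,\dots,c-1\}$ put
\[
y\mathrel{T_\pi}z\iff y<z\ \lor\
\bigl(y\perp z\land\pi(\ch(y))<\pi(\ch(z))\bigr).
\]
This relation is asymmetric. For $y,z\in P_s$ let $y\prec^\pi_sz$
mean that $y'\mathrel{T_\pi}z'$ for all $y',z'\in P_s$ with
$y'\leq y$ and $z\leq z'$. The relation $\prec^\pi_s$ is irreflexive
and contains $<$ on $P_s$, and it can only lose pairs from $P_s$ as
$s$ grows.

\begin{claim}
$\prec^\pi_s$ is transitive.
\end{claim}
\begin{proof}
Let $y\prec^\pi_sx\prec^\pi_sz$, and take $y'\leq y$ and $z'\geq z$
in $P_s$. Then $y'\mathrel{T_\pi}x$ and $x\mathrel{T_\pi}z'$. If
$y'<x$, then $y'\mathrel{T_\pi}z'$ because $x\prec^\pi_sz$. If
$x<z'$, the same follows from $y\prec^\pi_sx$. Otherwise
$\pi(\ch(y'))<\pi(\ch(x))<\pi(\ch(z'))$, so $y'\mathrel{T_\pi}z'$
unless $z'\leq y'$. But $z'\leq y'\leq y$ would give
$z'\mathrel{T_\pi}x$, contrary to asymmetry.
\end{proof}

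Lemma \ref{shrinking} now gives a linear extension for each $\pi$.
It remains to find, for incomparable $a,b\in P_s$, a permutation
with $b\prec^\pi_sa$. Let $D$ and $U$ be as in \eqref{DU}. Write
$j\lhd i$ if some point of $D\cap C_j$ is incomparable with some
point of $U\cap C_i$. This relation is irreflexive.

It is also transitive. Let $v\perp u$ witness $j\lhd k$, and let
$v'\perp u'$ witness $k\lhd i$, where $v,v'\in D$ and $u,u'\in U$.
Then $v'<u$, as both lie in $C_k$. If $v<u'$, the chains $v'<u$ and
$v<u'$ contradict Lemma \ref{pattern} for $n=1$. So $v\perp u'$ and
$j\lhd i$.

Choose $\pi$ so that $j\lhd i$ implies $\pi(j)<\pi(i)$. Then
$D\times U\subseteq T_\pi$, that is, $b\prec^\pi_sa$.
\end{proof}

\begin{lemma}\label{lower}
If $c\geq2$ and $d<c!$, Spoiler can defeat $d$ linear orders in a
bounded number of moves, while presenting an order without crowns
and assigning each point to one of $c$ chains.
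\end{lemma}
\begin{proof}
In round $k=1,\dots,c$ Spoiler presents an antichain $X_k$ of size
$c-k+1$, and after Algorithm's replies he selects a point
$e_k\in X_k$. The set $X_k$ has one point in each chain containing
none of $e_1,\dots,e_{k-1}$. For each $l<k$, the points of $X_k$ are
incomparable with $e_l$ and lie below all points of
$X_l\setminus\{e_l\}$. This defines a partial order in which the $c$
classes are chains and every $e_k$ is minimal.

Say that one of Algorithm's orders \emph{survives} round $k$ if, for
every $l\leq k$, its least point in $X_l$ is $e_l$. Spoiler selects
$e_k$ so that as few orders as possible survive. This divides the
number of survivors by at least $|X_k|$. After round $c$ there are
at most $d/c!<1$ survivors, so there are none.

Spoiler now adds a point $b$ above $e_1,\dots,e_{c-1}$ and
incomparable with all other points. He puts $b$ in the chain of
$e_1$, which so far contains only $e_1$. Since $b\perp e_c$, a
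realizer must have a member with $b<_Le_c$. In this order, for $k<c$
and $x\in X_k\setminus\{e_k\}$,
\[
e_k<_Lb<_Le_c<_Lx.
\]
So $<_L$ survives round $c$, which is impossible.

Finally, the set of points strictly below $e_k$ is empty, and the
set of points strictly below any other member of $X_k$ is
$\bigcup_{l>k}X_l$. So for points other than $b$ these sets are
nested. A crown would supply three points for which they are
pairwise incomparable under inclusion. Hence no crown occurs.
\end{proof}

Theorem \ref{upper} and Lemma \ref{lower} prove Theorem
\ref{factorial}. They also give the exact number of linear
extensions at which compactness ceases to be needed.

\begin{cor}
Fix $d\geq c\geq3$, and consider the statement that every partial
order which has no $3$-crown and is partitioned into $c$ chains has
a realizer of size $d$. It is provable in \RCA\ if $d\geq c!$, and
equivalent to \WKL\ over \RCA\ if $d<c!$. The same holds for orders
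without any crown.
\end{cor}
\begin{proof}
By Theorem \ref{upper} and Lemma \ref{forward} only the reversal is
left. Apply Lemma \ref{reversal} to the trap given by Lemma
\ref{lower}. The linear sum of the resulting sequence contains no
crown, and Spoiler's assignments partition it into $c$ chains.
\end{proof}

We end by returning to interval orders. One might hope to escape the
obstructions $\YY_n$ by representing an order as an intersection of
interval orders in place of linear ones. This is not possible.

\begin{cor}
Theorem \ref{dichotomy} and Corollary \ref{computable} remain true
if the members of a realizer are allowed to be arbitrary interval
orders.
\end{cor}
\begin{proof}
Linear orders are interval orders, so the positive assertions
persist. The orders used in the reversals come with a partition into
four chains: those of the points $x_k$, of the points $y_k$, of the
points $a$ and of the points $b$ in Lemma \ref{spoiler}. These
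remain chains in every extension. Provably in \RCA\ an interval
order does not contain \tpt\ (\cite{Marcone}), and so it does not
contain $\YY_1$. Hence the construction of Theorem \ref{upper}
uniformly turns $d$ interval orders with intersection $\leq_P$ into
$24d$ linear orders with the same intersection. The reversals now go
through with the $24d$-trap in place of the $d$-trap.
\end{proof}

\end{document}
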